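\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Aut}{Aut}

\title[Weak limits and whirly actions]{Weak operator limits and whirly actions of groups of measurable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Pestov, the group $L^0(X,\mu;H)$ of measurable maps into a non-trivial amenable second countable locally compact group $H$ is isomorphic to a closed subgroup of $\Aut(X,\mu)$ whose action on $(X,\mu)$ is whirly. We give a short direct proof. Rapidly oscillating maps of small support approximate scalar contractions $rI$ in the weak operator topology. In the Gaussian near-action, the measures of the sets $gA\cap B$ then approximate a power series in $r$ with constant term $\mu(A)\mu(B)$, which cannot vanish on an interval. The proof uses no concentration of measure, no compact $G$-spaces or spatial factors, and no separate verification of ergodicity. Amenability plays no role, so it also yields the recent extension by H\"oll and Schneider.
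\end{abstract}

\maketitle

\section{Introduction}

Whirly actions first appeared in the work of Glasner, Tsirelson and Weiss \cite{GTW}, as an obstruction to realizing an action on a measure algebra by an action on points.

Let $(X,\mu)$ be a standard non-atomic probability space. Its measure preserving automorphisms form a Polish group $\Aut(X,\mu)$ under the weak topology, which is the strong operator topology inherited from the orthogonal group of $L^2(X,\mu)$. By a {\em near-action} of a Polish group $G$ we mean a continuous homomorphism $G\to\Aut(X,\mu)$. It is {\em whirly} if, whenever $A,B\subseteq X$ have positive measure, each neighbourhood of the identity in $G$ contains a $g$ with $\mu(gA\cap B)>0$.

All ergodic near-actions of a L\'evy group are whirly \cite{GTW,GW}. (Such a group has, by definition, a chain of compact subgroups with dense union whose Haar measures concentrate.) Glasner and Weiss \cite{GW} asked whether, conversely, a closed subgroup of $\Aut(X,\mu)$ with a whirly tautological action has to be L\'evy. Pestov found counterexamples among the groups $L^0(X,\mu;H)$ of measurable maps $X\to H$, with the topology of convergence in measure.

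\begin{theorem}[Pestov \cite{P10}, Theorem 6.1]
\label{th:pestov}
If $H\neq\{e\}$ is an amenable second countable locally compact group, then $L^0(X,\mu;H)$ is isomorphic, as a topological group, to a closed subgroup of $\Aut(X,\mu)$ whose action on $(X,\mu)$ is whirly.
\end{theorem}

(The evidently necessary condition $H\neq\{e\}$ is tacit in \cite{P10}.) The action is the Gaussian near-action of a natural representation of $G=L^0(X,\mu;H)$, and the proof that it is whirly has three stages.
\begin{enumerate}
\item[(a)] Invariant measures on compact $G$-spaces live on fixed points. This is obtained from F\o lner sets and concentration of product measures.
\item[(b)] Hence all ergodic near-actions of $G$ are whirly. This rests on the theorem of \cite{GW} that a non-whirly near-action has a non-trivial spatial factor.
\item[(c)] The Gaussian near-action is ergodic, by the weak mixing criterion for such actions.
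\end{enumerate}
Stage (a) was streamlined and extended to all amenable topological groups $H$ by Pestov and Schneider \cite{PS}. It holds even without amenability, as was noted by Schneider and Solecki \cite{SS} and proved by H\"oll and Schneider \cite{HS}. In \cite{HS}, too, whirly actions are reached by way of (a), (b) and (c).

Two Gaussian near-actions have been treated directly: that of the full orthogonal group in \cite[Section 4]{GTW}, and that of the group $C(2^{\mathbb N},\T)$ of continuous circle-valued maps by Moore and Solecki \cite{MS}. The latter is the closest precedent for our argument. It uses oscillating functions near the identity, shows that the corresponding translates of a cylinder set are conditionally independent, and concludes with a zero-one law for translates of Gaussian measures.

Our purpose is to prove Theorem \ref{th:pestov} with none of (a), (b), (c). We keep Pestov's action and, like Moore and Solecki, use oscillating maps, but we record only their limits in the weak operator topology. The case $H=\{\pm1\}$, with $G$ acting on $L^2[0,1]$ by multiplication, shows the mechanism. A function equal to $-1$ on an evenly spread set of small measure $\delta$, and to $1$ elsewhere, is close to the identity of $G$. As an operator, it is weakly close to $rI$, where $r=1-2\delta$. Now in the Gaussian near-action the quantity $\mu(gA\cap B)$ extends to a weakly continuous function on all contractions, and its value at $rI$ is a power series in $r$ with constant term $\mu(A)\mu(B)$. If it vanishes for all $r$ close to $1$, then $\mu(A)\mu(B)=0$.

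These two steps are Lemmas \ref{l:scalars} and \ref{l:whirly}. Apart from textbook facts, the only input is the classical construction of Gaussian near-actions together with their tensor expansion, which is already needed for stage (c). The proof ends in Section \ref{s:gauss}. Section \ref{s:all} is independent of it, and recovers in a few lines the conclusion of stage (b).

\section{Weak limits of measurable maps}

Hilbert spaces will be real and separable, and their orthogonal groups carry the strong operator topology. Call a Polish group $H$ {\em representable} if there is an embedding of topological groups $\rho\colon H\to O(E)$ for some Hilbert space $E$.

\begin{example}
\label{ex:lc}
Every second countable locally compact group $H$ is representable, by means of its left regular representation $\lambda$, which is strongly continuous. Indeed, given a neighbourhood $U$ of $e$, take a compact neighbourhood $C$ of $e$ with $CC^{-1}\subseteq U$. For $h\notin U$ the sets $hC$ and $C$ are disjoint, so $\norm{\lambda(h)1_C-1_C}=\sqrt2\,\norm{1_C}$.
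\end{example}

Fix a representable group $H\neq\{e\}$. After restricting $\rho$ to the orthogonal complement of its invariant vectors, we may assume that $\rho$ has {\em no non-zero invariant vectors}. It remains an embedding, so $E\neq 0$. Fix also a dense sequence $(v_i)$ in the unit ball of $E$.

We take $X=[0,1]$ with Lebesgue measure and put $G=L^0(X,\mu;H)$. This is a Polish group under pointwise multiplication \cite[Section 19]{K}. The sets $\{g\colon\mu\{g\notin U\}<\delta\}$, where $\delta>0$ and $U$ is an open neighbourhood of $e$ in $H$, form a base at its identity. In particular, any neighbourhood of the identity contains
\[S_\e=\{g\in G\colon \mu\{g\neq e\}\leq\e\}\]
for all small $\e>0$. As in \cite[Lemma 6.5]{P10}, let $G$ act on the infinite-dimensional Hilbert space $\K=L^2(X,\mu;E)$ by
\[(\pi(g)\xi)(t)=\rho(g(t))\,\xi(t).\]

\begin{lemma}
\label{l:embedding}
The homomorphism $\pi\colon G\to O(\K)$ is a topological embedding.
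\end{lemma}

\begin{proof}
If $g_n\to e$ in measure, then $\pi(g_n)\to I$ by dominated convergence. For the converse, put $D(h)=\sum_i2^{-i}\norm{\rho(h)v_i-v_i}^2$. As $\rho$ is an embedding, the sets $\{D<\delta\}$ form a base at the identity of $H$. If $\pi(g_n)\to I$, then, viewing the $v_i$ as constant functions,
\[\int_0^1 D(g_n(t))\,dt=\sum_i2^{-i}\norm{\pi(g_n)v_i-v_i}^2\to0,\]
and $g_n\to e$ in measure by Markov's inequality.
\end{proof}

From now on, the {\em weak closure} of a set of operators is its closure in the weak operator topology.

\begin{lemma}
\label{l:scalars}
For $0<\e<1$, the weak closure of $\pi(S_\e)$ contains $(1-\e)I$.
\end{lemma}

\begin{proof}
Let $T=\sum_jp_j\rho(h_j)$ be a finite convex combination, acting on $\K$ pointwise. Choose disjoint intervals $J_j\subseteq[0,1)$ of lengths $\e p_j$, and let $J_{j,n}$ be the set of $t\in[0,1]$ for which the fractional part of $nt$ lies in $J_j$. Then $\int_{J_{j,n}}\varphi\to\e p_j\int_0^1\varphi$ as $n\to\infty$ when $\varphi$ is the indicator of an interval, and hence for all $\varphi\in L^1[0,1]$. Define $g_n\in S_\e$ to be $h_j$ on $J_{j,n}$, for each $j$, and $e$ elsewhere. For $\xi,\eta\in\K$ we get
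\[\ip{(\pi(g_n)-I)\xi}{\eta}=\sum_j\int_{J_{j,n}}\ip{(\rho(h_j)-I)\xi(t)}{\eta(t)}\,dt\longrightarrow\e\ip{(T-I)\xi}{\eta}.\]
So the weak closure of $\pi(S_\e)$ contains $(1-\e)I+\e T$.

It remains to find convex combinations $T_m$ tending to $0$. The closed convex hull of the $H$-orbit of $(v_1,\ldots,v_m)$ in $E^m$ has a unique point of least norm. This point is invariant, hence zero (the argument of Alaoglu and Birkhoff \cite{AB}). Thus some convex combination $T_m$ of the operators $\rho(h)$ satisfies $\norm{T_mv_i}<1/m$ for $i\leq m$. The contractions $T_m$ tend to $0$ strongly on $E$, and so on $\K$ by dominated convergence.
\end{proof}

\section{Gaussian near-actions}
\label{s:gauss}

In view of Example \ref{ex:lc}, the following contains Theorem \ref{th:pestov}. In this generality the statement is also a consequence of \cite[Theorems 1.3 and 1.4]{HS}.

\begin{theorem}
\label{th:main}
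If $H\neq\{e\}$ is a representable Polish group, then $L^0(X,\mu;H)$ is isomorphic, as a topological group, to a closed subgroup of $\Aut(X,\mu)$ whose action on $(X,\mu)$ is whirly.
\end{theorem}

Representability cannot be dropped, because $H$ is the subgroup of constant maps and $\Aut(X,\mu)$ is representable.

\begin{example}[\cite{P10}]
Let $H=\R$ and $g\neq0$. Then $\abs{ng}\to\infty$ on a set of positive measure, so no subsequence of $(ng)$ converges in measure. Hence $L^0(X,\mu;\R)$ has no non-trivial compact subgroups and is not L\'evy. With Theorem \ref{th:main}, this answers the question of Glasner and Weiss.
\end{example}

Here is the classical construction that we need. Let $\gamma$ be the product of standard Gaussian measures on $\R^\infty$, and let $\K^{\otimes k}$ be the Hilbert tensor powers of $\K$, with $\K^{\otimes0}=\R$.

\begin{theorem}[\cite{KL}, Theorems E.13 and E.14; \cite{K}, Appendix E]
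\label{th:fock}
Let $\K$ be an infinite-dimensional separable real Hilbert space. There are an embedding of topological groups $O(\K)\ni U\mapsto\tilde U\in\Aut(\R^\infty,\gamma)$ and a linear isometric embedding
\[L^2(\R^\infty,\gamma)\ni f\mapsto(f_k)_{k\geq0}\in\bigoplus_{k\geq0}\K^{\otimes k}\]
such that $f_0=\int f\,d\gamma$ and $(f\circ\tilde U^{-1})_k=U^{\otimes k}f_k$ for all $f$, $U$ and $k$.
\end{theorem}

Explicitly, identify $\K$ with $\ell^2$ and put $Z_\xi(x)=\sum_i\xi_ix_i$. The automorphism $\tilde U$ is defined by $Z_\xi\circ\tilde U^{-1}=Z_{U\xi}$. The functions $\exp(Z_\xi-\norm{\xi}^2/2)$ span a dense subspace of $L^2(\R^\infty,\gamma)$, and they have the same inner products, $e^{\ip{\xi}{\eta}}$, as the sequences $(\xi^{\otimes k}/\sqrt{k!})_{k\geq 0}$. This defines the isometry, and both identities are evident on these functions.

\begin{lemma}
\label{l:whirly}
Suppose that the weak closure of a set $M\subseteq O(\K)$ contains $rI$ for all $r$ in a non-empty open subinterval of $(0,1)$. If $A,B\subseteq\R^\infty$ have positive measure, then $\gamma(\tilde UA\cap B)>0$ for some $U\in M$.
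\end{lemma}

\begin{proof}
Let $(a_k)$ and $(b_k)$ be the images of $1_A$ and $1_B$ under the isometry. For an operator $T$ on $\K$ with $\norm T\leq1$, put
\[\Phi(T)=\sum_{k\geq0}\ip{T^{\otimes k}a_k}{b_k}.\]
The function $\Phi$ is weakly continuous. Indeed, for elementary tensors $a,b$ the expression $\ip{T^{\otimes k}a}{b}$ is a product of $k$ matrix coefficients of $T$. For general $a,b$ it is a uniform limit of finite sums of such products, since $\norm{T^{\otimes k}}\leq1$. Finally, the series converges uniformly, since $\sum_k\norm{a_k}\norm{b_k}\leq1$.

For orthogonal $U$ we have $\Phi(U)=\gamma(\tilde UA\cap B)$. If this were zero for all $U\in M$, then by continuity the power series
\[\Phi(rI)=\gamma(A)\gamma(B)+\sum_{k\geq1}\ip{a_k}{b_k}\,r^k,\qquad\abs r<1,\]
would vanish on an interval, and so identically. But its constant term is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
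By Lemma \ref{l:embedding} and Theorem \ref{th:fock}, the map $g\mapsto\widetilde{\pi(g)}$ embeds $G$ into $\Aut(\R^\infty,\gamma)$. The image is closed, as is every Polish subgroup of a Polish group. A neighbourhood $V$ of the identity in $G$ contains $S_\e$ for all small $\e>0$. By Lemma \ref{l:scalars}, the set $M=\pi(V)$ therefore satisfies the hypothesis of Lemma \ref{l:whirly}, and the near-action is whirly. Being standard and non-atomic, $(\R^\infty,\gamma)$ is isomorphic to $(X,\mu)$.
\end{proof}

\begin{remark}
The operators $(f_k)\mapsto(r^kf_k)$ form the Ornstein--Uhlenbeck semigroup. Using analyticity to show that a matrix coefficient of such a semigroup is positive is a familiar device; see Simon \cite{S}. The functions used by Moore and Solecki \cite{MS} also converge weakly to scalars, and the power series above does the work of both their independence argument and their zero-one law.
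\end{remark}

\section{Arbitrary ergodic near-actions}
\label{s:all}

The proof just completed concerns one near-action, whereas the earlier route gives information about all of them. This, too, can be obtained without compact $G$-spaces. The argument is an operator form of the Efron--Stein variance bound \cite{ES}, and we claim no novelty for the technique.

\begin{theorem}[\cite{P10,PS,SS,HS}]
For every Polish group $H$, all ergodic near-actions of $G=L^0(X,\mu;H)$ are whirly.
\end{theorem}

\begin{proof}
Let $G$ act ergodically on $(Y,\nu)$. It suffices to show that if $\nu(gA\cap B)=0$ for all $g\in S_{1/m}$, where $m$ is a positive integer, then $\nu(A)\nu(B)=0$.

Given $n\geq1$, cut $[0,1]$ into $mn$ equal intervals. Let $G_i$ be the subgroup of maps equal to $e$ off the $i$-th interval, and put $W=\bigcup_iG_i$. Let $A_0=A$, and let $A_k$ be the supremum of $\{gA\colon g\in W^k\}$ in the measure algebra. Since $W^k\subseteq S_{1/m}$ for $k\leq n$, the function
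\[f=\frac1n\sum_{k=0}^{n-1}1_{A_k}\]
equals $1$ on $A$ and $0$ on $B$. For $g\in W$ we have $g^{\pm1}A_k\subseteq A_{k+1}$, so $g^{\pm1}f\leq f+1/n$, and hence $\abs{gf-f}\leq1/n$.

Let $P_i$ be the orthogonal projection of $L^2(Y,\nu)$ onto the $G_i$-invariant functions. The point of least norm in the closed convex hull of $G_if$ is $G_i$-invariant and within $1/n$ of $f$, so $\norm{f-P_if}_2\leq1/n$. The groups $G_i$ commute with each other and generate $G$. Therefore the $P_i$ commute, and by ergodicity their product is the projection onto the constants. Commuting projections satisfy $I-\prod_iP_i\leq\sum_i(I-P_i)$, and so
\begin{align*}
\nu(A)\nu(B)&\leq\frac12\iint(f(y)-f(z))^2\,d\nu(y)\,d\nu(z)\\
&=\Bigl\lVert f-\int f\,d\nu\Bigr\rVert_2^2\leq\sum_{i=1}^{mn}\norm{f-P_if}_2^2\leq\frac mn.
\end{align*}
Now let $n\to\infty$.
\end{proof}

\section{A problem}

Problem 4 of \cite{P10} asks for a description of the representations $\pi$ whose Gaussian near-action is whirly. Lemma \ref{l:whirly} supplies a sufficient condition, in terms of the weak closures of the sets $\pi(V)$, where $V$ is a neighbourhood of the identity. How much of it is necessary? For instance, if the Gaussian near-action is whirly, must each of these closures contain an operator that is not an isometry?

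\end{document}
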